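\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rmod}{\mathbf{mod}\text{-}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ss}{SS}
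\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Geometric Schr\"odinger Models of Every Rank]{Geometric Schr\"odinger Models for the Wallach Representations: Singular Support and Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a flag variety over a field of characteristic $0$, where $G$ is simple and $P$ has abelian unipotent radical. Let $C_0\subset\dots\subset C_r$ be the closures of the Levi orbits in a cotangent space of $X$. These include quadric cones in any number $n\geq3$ of variables, and the generic, symmetric, and skew determinantal varieties. For every $j<r$ and every twist $\lambda$, we determine the category of coherent $\lambda$-twisted $\D$-modules on $X$ with singular support in $G\times^PC_j$, modulo those with singular support in $G\times^PC_{j-1}$. If $\lambda$ differs from the $j$-th Wallach point by an integer, it is the category of finitely generated modules over the algebra of differential operators on $C_j$. Otherwise it is zero. We also obtain this category by Kazhdan--Laumon gluing from the open orbit of $C_j$. The gluing needs at least $j+1$ charts, and for generic matrices we find the exact number. For quadrics of even dimension, these results recover the equivalences of Slipper and give an intrinsic description of his harmonic category.
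\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A.~Slipper \cite{Sl} recently compared three categorifications of the minimal representation of an even orthogonal group. Our purpose is to extend this comparison to all parabolics with abelian unipotent radical and to cones of every rank, and to describe the resulting category by singular support alone.

Let $P=LU$ be such a parabolic in a simple group $G$, over a field $\kappa$ of characteristic $0$. Let $V$ be the big Bruhat cell of $X=G/P$. The closures of the $L$-orbits in $V^*$ form a chain $\{0\}=C_0\subset\dots\subset C_r=V^*$. For $\lambda\in\kappa$, let $\D_\lambda$ be the sheaf of differential operators twisted by $\cO(\lambda)$. Put
\[
Z_j:=G\times^PC_j\subset T^*X,\qquad
\Coh_j(\lambda):=\{\text{coherent $\D_\lambda$-modules $\cM$}:\Ss(\cM)\subset Z_j\},
\]
and $\Coh_{-1}(\lambda):=0$. The Wallach points are $\lambda_j:=-ja/2$, where $a$ is the integer listed in Section~\ref{cones}. For $1\leq j<r$ we shall prove that the following categories are equivalent:

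\vspace{2mm}

i) the category $\rmod D_{C_j}$ of finitely generated right modules over the algebra of Grothendieck differential operators on $C_j$;

\vspace{2mm}

ii) a Kazhdan--Laumon category, glued from finitely many copies of the category of coherent $\D$-modules on the open orbit $C_j^o$; and

\vspace{2mm}

iii) the Serre quotient $\Coh_j(\lambda)/\Coh_{j-1}(\lambda)$, for any $\lambda\in\lambda_j+\Z$.

\vspace{2mm}

\noindent For all other twists the quotient in iii) vanishes. The modules are not assumed to be holonomic, regular, or equivariant.

\subsection{The Quadric Cone and the Wallach Representations}
For $j<r$, the ring $\kappa[C_j]$ is a simple highest weight module for $\g$, the $j$-th Wallach representation \cite{Wa}. The resulting map $\cU(\g)\to D_{C_j}$ is onto, by work of Levasseur, Smith, and Stafford \cite{LSS}, Levasseur and Stafford \cite{LS89}, and Joseph \cite{Jo}. The same holds for the schemes defined by powers of a quadratic form \cite{LS17}. Thus $G$ acts on $D_{C_j}$, although this action does not come from one on $C_j$.

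The setting of \cite{Sl} is a quadric $X$ of even dimension $n\geq4$, with $j=1$ and $\lambda=1-n/2$. Slipper identifies $D_{C_1}$-modules with a category glued from two charts. He also identifies them with the category $\mathscr H$ of $\D_\lambda$-modules that have a finite presentation by copies of a harmonic sheaf $\cH$, which extends $D_V/D_V\Delta$. He shows that objects of $\mathscr H$ have singular support in $Z_1$, but gives no converse. Theorem~\ref{main} supplies one. The only further condition on $\cM$ is the vanishing of $\Hom(\cM,\cO(\lambda))$ and $\Ext^1(\cM,\cO(\lambda))$. For odd $n$ there is no further condition at all.

\subsection{Gluing, Localization, and the Penrose Transform}
The gluing construction is due to Kazhdan and Laumon \cite{KL}. Its $\D$-module form was developed for $G/U$ by Bezrukavnikov, Braverman, and Positselskii \cite{BBP}. Hsu \cite{Hs} treats the Braverman--Kazhdan spaces of maximal parabolics outside types $E$ and $F$. These are smooth away from one point. They include several of the cones $C_1$, but no $C_j$ with $2\leq j<r$.

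On the side of $X$, equivariant systems of the kind used below were studied by Tanisaki \cite{Ta}. Exactness of global sections for quantized symplectic resolutions is studied by Losev \cite{Lo}. The closest antecedent of iii) known to us is due to D'Agnolo and Schapira \cite{DS}. Modulo flat connections, their Penrose transform identifies $\D$-modules on $\mathbb P^3$ with those on the four-dimensional quadric that have regular singularities along $Z_1$.

\subsection{Outline of This Paper}
Section~\ref{geometry} fixes notation and recalls the structure of the scalar generalized Verma modules. It also defines thickenings $C_{j,e}$ of $C_j=C_{j,0}$, for $e\geq0$.

\vspace{2mm}

Section~\ref{cotangent} describes the fibers of the moment map and computes a Shapovalov determinant. As in \cite{Sl}, the latter implies that global sections are exact.

\vspace{2mm}

Section~\ref{harmonic} proves the main theorem. For rational $\lambda$, let $i(\lambda)$ be the largest $i\in\{0,\dots,r-1\}$ with $\lambda<\lambda_i$, and put $i(\lambda)=-1$ if $\lambda\geq0$. Thus $i(\lambda_j)=j-1$.

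\vspace{2mm}

\noindent\textbf{Theorem~\ref{main}}. \textit{Let $0\leq j<r$. The quotient $\Coh_j(\lambda)/\Coh_{j-1}(\lambda)$ is equivalent to $\rmod D_{C_j}$ if $\lambda\in\lambda_j+\Z$, and is zero otherwise. If $\lambda=\lambda_j+e$ with $e\in\Z_{\geq0}$, then global sections identify $\Coh_j(\lambda)/\Coh_{i(\lambda)}(\lambda)$ with $\rmod D_{C_{j,e}}$. The harmonic category consists of the objects of $\Coh_j(\lambda)$ with no $\Hom$ or $\Ext^1$ into $\Coh_{i(\lambda)}(\lambda)$.}

\vspace{2mm}

\noindent The main step is Proposition~\ref{nilpotence}: if $\Ss(\cM)\subset Z_j$, then the equations of $C_j$, viewed as constant coefficient operators, act locally nilpotently on $\cM(V)$. This fails for modules defined only on $V$, such as $D_V/D_V(\Delta-1)$. We prove it by comparing two estimates for the growth of the twists $\cM(d)$.

\vspace{2mm}

Section~\ref{gluing} treats gluing. Each $g\in G(\kappa)$ provides one chart.

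\vspace{2mm}

\noindent\textbf{Theorem~\ref{glue}}. \textit{Let $1\leq j<r$. The category glued along $g_1,\dots,g_k$ is $\rmod D_{C_j}$ whenever the cells $g_lV$ cover $X$. Fewer than $j+1$ charts never suffice. For $p\times q$ matrices with $p\leq q$, the least possible number of charts is}
\[
\left\lfloor\frac{j(p+q-j)}{p-j+1}\right\rfloor+1.
\]

\noindent In particular, gluing from two charts is special to rank one. We do not determine the least number of charts in all types. An appendix spells out the results for quadrics and Lagrangian Grassmannians.

\section{Geometry of the Conformal Compactification}\label{geometry}

\subsection{The Parabolic and Its Cones}\label{cones}
Let $G$ be a simply connected, absolutely almost simple group over $\kappa$. Let $P=LU$ be a proper parabolic $\kappa$-subgroup with $U$ abelian, and let $o\in X=G/P$ be the base point. We identify $V:=\fu^{\op}$ with the big cell $U^{\op}o$, and $V^*=T^*_oX$ with $\fu$. The Picard group of $X$ is generated by a very ample bundle $\cO(1)$, attached to a fundamental weight $\varpi$. The boundary $X_\infty:=X\setminus V$ is an irreducible divisor. It is the zero set of a $U^{\op}$-invariant section of $\cO(1)$, which we use to trivialize all twists over $V$.

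Over $\bar\kappa$, the group $L$ has $r+1$ orbits $C_0^o,\dots,C_r^o$ on $V^*$. Their closures $C_j$ form a chain. Points of $C_j^o$ are said to have rank $j$, and rank is subadditive \cite{Loos}. Put $C_{-1}:=\emptyset$ and $\delta_j:=\dim V-\dim C_j$, so that $\delta_0>\dots>\delta_r=0$. Write $\omega_X=\cO(-\gamma)$. The possibilities over $\bar\kappa$ are as follows.
\[
\begin{array}{l|l|c|c|c}
X&V^*&r&a&\gamma\\\hline
\text{quadric of dimension }n\geq3&\text{quadratic space}&2&n-2&n\\
\Gr(p,p+q),\ p\leq q&p\times q\text{ matrices}&p&2&p+q\\
\mathrm{LG}(n,2n)&\text{symmetric matrices}&n&1&n+1\\
\mathrm{OG}(n,2n)&\text{skew matrices}&\lfloor n/2\rfloor&4&2n-2\\
E_6/P_1&\text{half-spinors}&2&6&12\\
E_7/P_7&\text{Albert algebra}&3&8&18
\end{array}
\]
In every case $\gamma>(r-1)a$.

\begin{rem}\label{field}
The cones, sheaves, and algebras in our theorems are defined over $\kappa$. The equivalences are deduced formally, in Section~\ref{equivalence} and Lemma~\ref{beck}, from statements about exactness, vanishing, and supports. Those statements can be checked after extending the field. Outside these two places we therefore assume that $\kappa$ is algebraically closed and uncountable.
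\end{rem}

\subsection{The Fischer Decomposition and the Scalar Verma Modules}
Put $S:=\Sym V=\cU(\fu^{\op})=\kappa[V^*]$, and identify $M(\lambda):=\cU(\g)\otimes_{\cU(\mathfrak p)}\kappa_{\lambda\varpi}$ with $S$. Partitions $\bm$ have at most $r$ rows, and $(i,t)$ denotes the box in row $i$ and column $t$. We use three known results.

\begin{enumerate}
\item[(F1)] \cite{Sch,Up} We have $S=\bigoplus_\bm S_\bm$, where the $S_\bm$ are pairwise non-isomorphic simple $L$-modules of degree $|\bm|$. There are $f_1,\dots,f_r\in S$ such that $f^\bm:=\prod_if_i^{m_i-m_{i+1}}$ is a highest weight vector of $S_\bm$. The space $S_\bm$ vanishes on $C_j$ if and only if $m_{j+1}>0$. We set $f_0:=1$.

\item[(F2)] \cite[Section 3]{Up} The ideal generated by $S_\bm$ is $\bigoplus_{\bn\supset\bm}S_\bn$.

\item[(F3)] \cite[Section 3]{FK} Let $\Theta_\lambda$ act on $S_\bm$ by the scalar
\[
[\lambda]_\bm:=\prod_{(i,t)\in\bm}c_\lambda(i,t),\qquad c_\lambda(i,t):=\lambda+(i-1)\frac a2-(t-1).
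\]
The contravariant form of $M(\lambda)$ is $\langle\Theta_\lambda-,-\rangle$, where $\langle-,-\rangle$ is the suitably normalized Fischer form.
\end{enumerate}

The Fischer form is nondegenerate, and the $S_\bm$ are orthogonal for it. It makes multiplication by $V$ adjoint to the constant derivations $\partial_x$, for $x\in\fu\cong V^*$. Hence (F3) gives
\begin{equation}\label{FK}
\Theta_\lambda(x\cdot\varphi)=\partial_x\Theta_\lambda(\varphi)\qquad(x\in\fu,\ \varphi\in M(\lambda)).
\end{equation}

\begin{lem}\label{boxes}
The $\g$-submodules of $M(\lambda)$ are the sums of the $S_\bm$ over sets of partitions closed under two operations: adding a box, and removing a box $(i,t)$ with $c_\lambda(i,t)\neq0$.
\end{lem}

\begin{proof}
By (F1) and (F2), the subspaces stable under $\fl$ and $\fu^{\op}$ correspond to sets closed under adding a box. Dually, the spaces $\partial_xS_\bm$ span the sum of the $S_\bn$ with $\bn$ obtained from $\bm$ by removing a box. If that box is $(i,t)$, then the $S_\bn$-component of $x\cdot\varphi$, for $\varphi\in S_\bm$, is $c_\lambda(i,t)$ times that of $\partial_x\varphi$. Indeed, \eqref{FK} gives this for generic $\lambda$, and both sides are polynomial in $\lambda$.
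\end{proof}

For $0\leq j<r$ and $e\in\Z_{\geq0}$, define
\[
I_{j,e}:=\bigoplus_{m_{j+1}>e}S_\bm,\qquad C_{j,e}:=\Spec(S/I_{j,e}).
\]
This ideal is generated by the component of the rectangle with $j+1$ rows and $e+1$ columns. The ideal of $C_j$ is $I_j:=I_{j,0}$.

\begin{lem}\label{submodules}
\textup{(a)} The ideal $I_{j,e}$ is $I_j$-primary, and is a submodule of $M(\lambda_j+e)$.

\textup{(b)} Let $K\subset M(\lambda)$ be a submodule containing a power of $f_{j+1}$. If $\lambda=\lambda_j+e$, then $K\supset I_{j,e}$. If $\lambda-\lambda_j\notin\Z_{\geq0}$, then the zero set of $K$ lies in $C_{j-1}$.
\end{lem}

\begin{proof}
(a) The associated primes of $S/I_{j,e}$ are $L$-stable, so they are among $I_0,\dots,I_j$. If $I_l$ were associated with $l<j$, the $I_l$-torsion would contain some $f^\bm$ with $m_{j+1}\leq e$. This is impossible, because $f_j\in I_l$ and multiplication by $f_j$ does not change $m_{j+1}$. The second assertion follows from Lemma~\ref{boxes}, since $c_{\lambda_j+e}(j+1,e+1)=0$.

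(b) For large $d$, the submodule $K$ contains $S_{(d^{j+1})}$. If $\lambda=\lambda_j+e$, then $c_\lambda(i,t)<0$ for $i\leq j+1$ and $t>e+1$. So we may remove all columns after the first $e+1$. If $\lambda-\lambda_j\notin\Z_{\geq0}$, then $c_\lambda(j+1,t)\neq0$ for all $t$. So we may remove the last row, and $K\supset S_{(d^j)}$.
\end{proof}

\section{The Cotangent Bundle and Differential Operators}\label{cotangent}

\subsection{The Moment Map}
The group $U$ acts trivially on $T_o^*X$, so the $G$-orbits on $T^*X=G\times^PV^*$ are the sets $Z_j^o:=Z_j\setminus Z_{j-1}$. Let $\mu:T^*X\to\g^*$ be the moment map. It is projective, and each of its fibers embeds in $X$.

\begin{lem}\label{moment}
\textup{(a)} The map $\mu^*:\Sym\g\to\Gamma(X,\Sym T_X)$ is surjective.

\textup{(b)} We have $Z_j^o=\mu^{-1}(\mathbb O_j)$ for a coadjoint orbit $\mathbb O_j$. The map $Z_j^o\to\mathbb O_j$ is smooth, with irreducible fibers of dimension $\delta_j$.

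\textup{(c)} If $Y\subset Z_j$ is an irreducible closed coisotropic subvariety of $T^*X$, then $Y\cap Z_j^o$ is a union of fibers of $\mu$.
\end{lem}

\begin{proof}
(a) We have $\Sym T_X=\bigoplus_\bm G\times^PS_\bm$. By the Borel--Weil theorem, the sections of each summand form a simple $G$-module or zero. The subspace $S_\bm\subset\Sym\g$ gives nonzero sections of this summand, as one sees over $V$.

(b) For $j<r$, the $G$-translates of $\mu^*f_{j+1}$ have common zero set $Z_j$. So each $Z_j$, and hence each $Z_j^o$, is a union of fibers. The fibers are connected by (a) and Stein factorization. The map $Z_j^o\to\mathbb O_j:=\mu(Z_j^o)$ is smooth because it is a map of orbits. For $z\in Z_j^o$, the definition of the moment map gives
\[
\ker d\mu_z=(\g z)^\perp=(T_zZ_j^o)^\perp,
\]
and this space has dimension $\delta_j$.

(c) Suppose $Y^o:=Y\cap Z_j^o$ is nonempty. At a general point $y$ we have $T_yY\supset(T_yY)^\perp\supset\ker d\mu_y$. Generic smoothness gives $\dim Y^o=\dim\mu(Y^o)+\delta_j$. By (b), the variety $\mu^{-1}(\mu(Y^o))$ is irreducible of the same dimension, so it equals $Y^o$.
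\end{proof}

By Gabber's theorem \cite{Ga}, every component of the singular support of a coherent $\D_\lambda$-module is coisotropic. So (c) applies to these components.

\subsection{Twisted Differential Operators and Equivariant Ideals}
Put $B_\lambda:=\Gamma(X,\D_\lambda)$. By Lemma~\ref{moment}(a) and induction on the order, $\cU(\g)\to B_\lambda$ is onto. In $\D_\lambda(V)=D_V$, the algebra $S$ acts by the constant coefficient operators, and $\fl$ acts by linear vector fields plus constants.

Let $\cM$ be a coherent $\D_\lambda$-module. Since $\mu$ is projective, $\Gamma(\cM)$ is finitely generated over $B_\lambda$. For $d\in\Z$, the twist $\cM(d)$ is a $\D_{\lambda+d}$-module with the same singular support. For $d\gg0$ it is generated over $\D_{\lambda+d}$ by its global sections.

The following dictionary is standard; compare \cite{BoB,Ta}.

\begin{lem}\label{dictionary}
Taking the fiber at $o$ gives a bijection between $G$-equivariant quasi-coherent left ideals of $\D_\lambda$ and $\g$-submodules $K\subset M(\lambda)$. The ideal $\cJ_K$ corresponding to $K$ satisfies $\cJ_K(V)=D_VK$ and $\gr(\D_\lambda/\cJ_K)=G\times^P(S/K)$.
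\end{lem}

\begin{proof}
The fiber of the left $\cO$-module $\D_\lambda$ is the quotient of $\cU(\g)$ by the right ideal generated by $\xi+\lambda\varpi(\xi)$, for $\xi\in\mathfrak p$. The antipode identifies it with the $P$-module $M(\lambda)\otimes\kappa_{-\lambda\varpi}$. Right multiplication by $-\xi$, for $\xi\in\g$, becomes the action of $\xi$ on $M(\lambda)$.

Equivariant $\cO$-submodules correspond to $P$-submodules of the fiber. Such a subsheaf is stable under $\ad\g$. So it is a left ideal exactly when it is stable under right multiplication by $\g$. Over $V$ it is generated by its $U^{\op}$-invariant sections, which form the graded ideal $K$. Both formulas follow.
\end{proof}

\subsection{The Shapovalov Determinant}
Let $\{s_\beta\}$ be a basis of $\Gamma(X,\cO(1))$. A global section of $\cO(-1)\otimes\D_\lambda$ is a differential operator from $\cO(\lambda)$ to $\cO(\lambda-1)$. It defines a map of sheaves $\cM\to\cM(-1)$ for each $\D_\lambda$-module $\cM$. For identities of the following kind, compare \cite{Sl,Hs}. We shall also need to know the operators at the roots.

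\begin{prop}\label{shapovalov}
For every $\lambda$ there are $\nabla_\beta\in\Gamma(X,\cO(-1)\otimes\D_\lambda)$ with
\[
\sum_\beta s_\beta\nabla_\beta=b(\lambda):=\prod_{i=0}^{r-1}(\lambda-\lambda_i).
\]
If $\lambda=\lambda_i$ with $0\leq i<r$, the left ideal generated by the operators $s_\alpha\nabla_\beta$ contains $\cJ_{I_i}$.
\end{prop}

\begin{proof}
The dual of $\Gamma(X,\cO(1))$ is the simple quotient of $M(1)$. By (F3), it is $M(1)/\ker\Theta_1=\bigoplus_{l=0}^rS_{(1^l)}$. Define $\psi:M(1)/\ker\Theta_1\to M(\lambda)$ to be multiplication by
\[
[1]_{(1^l)}\prod_{i=l}^{r-1}(\lambda-\lambda_i)\qquad\text{on }S_{(1^l)}.
\]
We have $[\lambda]_{(1^l)}=\prod_{i<l}(\lambda-\lambda_i)$. So $\psi=b(\lambda)\Theta_\lambda^{-1}\Theta_1$ for generic $\lambda$. By \eqref{FK}, $\psi$ commutes with $\fu$ for generic $\lambda$, and hence for all $\lambda$.

Thus $\psi$ is a $P$-map from $\Gamma(X,\cO(1))^*$ to the fiber $M(\lambda)\otimes\kappa_{(1-\lambda)\varpi}$ of $\cO(-1)\otimes\D_\lambda$. Frobenius reciprocity turns it into a $G$-map to the global sections. Let the $\nabla_\beta$ be the images of the basis dual to $\{s_\beta\}$. The operator $\sum s_\beta\nabla_\beta$ is $G$-invariant, and its value at $o$ is $\psi(1)=b(\lambda)$. This proves the identity.

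The left ideal in the last assertion is equivariant, and its fiber contains $\im\psi$. For $\lambda=\lambda_i$, this image contains $S_{(1^{i+1})}$, which generates $I_i$.
\end{proof}

\begin{cor}\label{exact}
If $\lambda$ is rational and $\lambda\geq\lambda_{r-1}$, then $\Gamma$ is exact on quasi-coherent $\D_\lambda$-modules.
\end{cor}

\begin{proof}
We follow the splitting argument of \cite{BB,Sl}. Put $\lambda':=-\gamma-\lambda$. Since $\gamma>(r-1)a$, we have $\lambda'<\lambda_{r-1}$, so $b(\lambda')\neq0$. Take formal transposes in Proposition~\ref{shapovalov} for $\lambda'$. We obtain operators $\nabla_\beta^t$ from $\cO(\lambda+1)$ to $\cO(\lambda)$ with $\sum\nabla_\beta^ts_\beta=b(\lambda')$. Hence $(s_\beta):\cM\to\bigoplus_\beta\cM(1)$ is a split injection of sheaves of vector spaces.

By iteration, $H^1(X,\cM)$ injects into a sum of copies of $H^1(X,\cM(d))$ for every $d\geq0$. Each class comes from a coherent $\cO$-submodule $\mathcal G\subset\cM$, and $H^1(X,\mathcal G(d))=0$ for $d\gg0$. So $H^1(X,\cM)=0$.
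\end{proof}

\section{\texorpdfstring{$\D$}{D}-Modules on the Conformal Compactification and the Harmonic Sheaves}\label{harmonic}

\subsection{The Harmonic Sheaves; Statement of the Equivalence}

\begin{definition}
Let $0\leq j<r$, $e\in\Z_{\geq0}$, and $\lambda=\lambda_j+e$. The \textbf{harmonic ideal} is $\cJ_{j,e}:=\cJ_{I_{j,e}}$, and the \textbf{harmonic sheaf} is $\cH_{j,e}:=\D_\lambda/\cJ_{j,e}$. The \textbf{harmonic category} $\mathscr H_{j,e}$ is the full subcategory of $\D_\lambda$-modules that are cokernels of maps between finite sums of copies of $\cH_{j,e}$.
\end{definition}

For an even-dimensional quadric and $(j,e)=(1,0)$, these are the objects of \cite{Sl}. We shall see that $A:=\Gamma(\cH_{j,e})$ is an algebra opposite to $D_{C_{j,e}}$, and that $\cH_{j,e}$ is a $(\D_\lambda,A)$-bimodule. We then regard right $D_{C_{j,e}}$-modules as left $A$-modules. The \textbf{harmonic transform} is $F(N):=\cH_{j,e}\otimes_AN$.

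\begin{thm}\label{main}
Let $0\leq j<r$ and $\lambda\in\kappa$.
\begin{enumerate}
\item[(a)] The quotient $\Coh_j(\lambda)/\Coh_{j-1}(\lambda)$ is equivalent to $\rmod D_{C_j}$ if $\lambda\in\lambda_j+\Z$, and is zero otherwise.
\item[(b)] Let $\lambda=\lambda_j+e$ with $e\in\Z_{\geq0}$. A coherent $\D_\lambda$-module $\cM$ has $\Gamma(\cM)=0$ if and only if $\cM\in\Coh_{i(\lambda)}(\lambda)$. The functors $\Gamma$ and $F$ induce quasi-inverse equivalences
\[
\Coh_j(\lambda)/\Coh_{i(\lambda)}(\lambda)\simeq\rmod D_{C_{j,e}}.
\]
\item[(c)] For the same $\lambda$, the functor $F$ is an equivalence from $\rmod D_{C_{j,e}}$ to $\mathscr H_{j,e}$. A coherent $\D_\lambda$-module $\cM$ belongs to $\mathscr H_{j,e}$ if and only if $\Ss(\cM)\subset Z_j$ and
\[
\Hom_{\D_\lambda}(\cM,\cK)=\Ext^1_{\D_\lambda}(\cM,\cK)=0\qquad\text{for all }\cK\in\Coh_{i(\lambda)}(\lambda).
\]
\end{enumerate}
\end{thm}

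The proof occupies the rest of this section. We first identify $A$. We then show that $\Gamma$ takes $\Coh_j(\lambda)$ to $A$-modules, and finally we compute its kernel.

\subsection{Global Sections of the Harmonic Sheaf}
Fix $j$ and $e$, put $\lambda=\lambda_j+e$, and write $I$, $\cJ$, $\cH$ without subscripts. The left ideal $J:=\Gamma(\cJ)$ of $B_\lambda$ is stable under $\ad\g$, so it is two-sided. By Corollary~\ref{exact}, $A=B_\lambda/J$. In particular, $A$ is a Noetherian algebra with a $G$-action.

By Lemma~\ref{dictionary}, $\cH$ is a union of vector bundles. A global operator therefore lies in $J$ as soon as it lies in $\cJ$ over $V$. Hence $J$ contains $I$ and all its $G$-translates, and these generate $\cJ$. It follows that $\cH=\D_\lambda\otimes_{B_\lambda}A$, which gives the bimodule structure.

Restriction to $V$ is an injective homomorphism
\begin{equation}\label{restriction}
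A\longrightarrow\{h\in D_V/D_VI:Ih=0\}.
\end{equation}
Let $\tau:D_V\to D_{V^*}$ be the Fourier anti-isomorphism which is the identity on $S$ and takes linear functions on $V$ to constant vector fields. It carries the target of \eqref{restriction} onto the idealizer quotient
\[
\{\theta\in D_{V^*}:\theta I\subset ID_{V^*}\}/ID_{V^*}=D_{C_{j,e}};
\]
for this standard equality see \cite[Section 3]{LS17}.

\begin{prop}\label{global}
The map \eqref{restriction} is bijective. Hence $A\cong D_{C_{j,e}}^{\op}$.
\end{prop}

For $e=0$, or for quadrics, this amounts to the surjectivity theorems of \cite{LSS,LS89,Jo,LS17}. We include a proof covering the cases we need.

\begin{proof}
Let $h\in\cH(V)$ satisfy $Ih=0$. Let $\iota:V\to X$ be the inclusion, and let $\bar h$ be the image of $h$ in $\iota_*\iota^*\cH/\cH$. The module $\D_\lambda\bar h$ is a quotient of $\cH$ supported on $X_\infty$. So its singular support lies in the irreducible variety $Z_\infty:=Z_j|_{X_\infty}$.

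Take a point of $Z_j^o$ over $V$. The fiber of $\mu$ through it is projective of dimension $\delta_j>0$, and $V$ is affine. So this fiber meets $Z_\infty$ without being contained in it. By Lemma~\ref{moment}(c), $Z_\infty$ is not coisotropic, and so $\Ss(\D_\lambda\bar h)\neq Z_\infty$. Near the generic point of $X_\infty$ there is therefore an operator $\theta$ with $\theta\bar h=0$ whose principal symbol $\sigma$ does not vanish identically on $Z_\infty$.

Let $R$ be the local ring at that generic point, with uniformizer $z$. Trivializing over a translate of $V$ gives $\gr\cH_R\cong R\otimes S/I$. Since $I$ is primary, $\sigma$ is a non-zero-divisor on $(R/z)\otimes S/I$. Hence it acts injectively on
\[
(R[z^{-1}]/R)\otimes S/I=\gr\bigl(\cH_R[z^{-1}]/\cH_R\bigr).
\]
So $\theta$ acts injectively on $\cH_R[z^{-1}]/\cH_R$, and $h\in\cH_R$. Thus $h$ is a rational section of a vector bundle on $X$ with no pole in codimension one. It is therefore a global section.
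\end{proof}

\subsection{Singular Support \texorpdfstring{$\implies$}{Implies} Local Nilpotence}

\begin{prop}\label{nilpotence}
Let $0\leq j<r$, $\lambda\in\kappa$, and $\cM\in\Coh_j(\lambda)$. Every element of $M:=\cM(V)$ is annihilated by a power of $I_j$.
\end{prop}

\begin{proof}
Let $\eta\in V^*\setminus C_j$. Choose a complement $W$ to $\fl\eta$ in $V^*$, so that $\dim W\leq\delta_{j+1}$. Choose $\phi\in S$ with $\phi(\eta)\neq0$ such that the tangent sheaf of $\{\phi\neq0\}\subset V^*$ is generated by $\fl$ and the constant fields in $W$. By the Nullstellensatz, it is enough to show that each such $\phi$ acts locally nilpotently on $M$.

\medskip\noindent\textbf{Reduction.}
Suppose it does not. The $\phi$-torsion $T\subset M$ is a $D_V$-submodule, because $\ad\phi$ is locally nilpotent on $D_V$. Replace $\cM$ by its image in the direct image of $M/T$ from $V$. Then twist it so that it has a nonzero global section $m$, and pass to the submodule generated by $m$. We may thus assume that:
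\begin{itemize}
\item $\cM=\D_\lambda m\neq0$;
\item $\phi$ acts injectively on $M$;
\item every restriction map $\Gamma(\cM(d))\to M$ is injective.
\end{itemize}

Let $B^t\subset B_\lambda$ be the image of the $t$-th step of the PBW filtration. Regard $E_d:=\Gamma(X,\cO(d))$ as a subspace of $\kappa[V]$. Since $E_d=E_1^d$, its elements have degree at most $cd$ for some integer $c$. We shall estimate
\[
h(d,t):=\dim_\kappa E_dB^tm,\qquad E_dB^tm\subset M.
\]
Filter $\cM$ by the order of operators applied to $m$, so that $\gr\cM$ is a quotient of $\cO_{T^*X}$. Put $\nu:=\dim\mu(\Ss\cM)$. The graded $\Sym\g$-module $\Gamma(\gr\cM)$ is finitely generated and supported on $\mu(\Ss\cM)$. So there is a constant $c_1$ with
\begin{equation}\label{growth}
h(0,t)\leq c_1t^\nu\qquad(t\geq1).
\end{equation}

\noindent\textbf{The upper bound.}
Let $R_u\subset\kappa[V]$ be the polynomials of degree at most $u$ in the linear forms belonging to $W$. Filter $D_V$ by the degree of the coefficients; under $\tau$ this is the order filtration. By the choice of $\phi$, the symbols of $W$ and $\fl$ generate the associated graded algebra over $S$ once $\phi$ is inverted.

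Induction on $u$ now shows that every $\theta\in D_V$ with coefficients of degree at most $u$ satisfies $\phi^k\theta\in S\,R_u\,\cU(\fl)$ for $k\gg0$. Moreover $SR_u=R_uS$, since $R_u$ is stable under differentiation. So for each $d$ there are $k$ and $t_d$ with $\phi^kE_d\subset R_{cd}B^{t_d}$. Hence $\phi^k$ embeds $E_dB^tm$ in $R_{cd}B^{t+t_d}m$. With \eqref{growth}, this gives
\begin{equation}\label{upper}
h(d,t)\leq c_1(cd+1)^{\delta_{j+1}}(t+t_d)^\nu.
\end{equation}

\noindent\textbf{The lower bound.}
Choose a component $Y$ of $\Ss(\cM)$ with $\dim\mu(Y)=\nu$. Its general point lies in $Z_l^o$ for some $l\leq j$. By Lemma~\ref{moment}, the generic fiber of $Y\to\mu(Y)$ has dimension $\delta_l\geq\delta_j$. It is a closed subvariety of $X$ over the function field of $\mu(Y)$, so its Hilbert function in degree $d$ is at least $\binom{d+\delta_j}{\delta_j}$. We may therefore choose that many elements $v_\beta\in E_d$ whose restrictions to $Y$ are linearly independent over $\kappa[\mu(Y)]$.

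Choose homogeneous $\varphi_\alpha\in\Sym\g$ giving a basis of $\kappa[\mu(Y)]$ in degrees at most $t$, and lift them to $\tilde\varphi_\alpha\in B^{\deg\varphi_\alpha}$. The sections $v_\beta\tilde\varphi_\alpha m$ of $\cM(d)$ have symbols restricting on $Y$ to the linearly independent sections $v_\beta\varphi_\alpha$. So they are linearly independent, and they remain so in $M$. Hence
\begin{equation}\label{lower}
h(d,t)\geq c_2\binom{d+\delta_j}{\delta_j}t^\nu,
\end{equation}
where $c_2>0$ depends only on $Y$.

\medskip
Letting $t\to\infty$ in \eqref{upper} and \eqref{lower}, we find that $c_2\binom{d+\delta_j}{\delta_j}\leq c_1(cd+1)^{\delta_{j+1}}$ for all $d$. This is false for large $d$, because $\delta_j>\delta_{j+1}$.
\end{proof}

\begin{prop}\label{sections}
Let $0\leq j<r$, $\cM\in\Coh_j(\lambda)$, and $m\in\Gamma(\cM)$. If $\lambda=\lambda_j+e$ with $e\in\Z_{\geq0}$, then $\cJ_{j,e}\,m=0$. If $\lambda-\lambda_j\notin\Z_{\geq0}$, then $\D_\lambda m\in\Coh_{j-1}(\lambda)$.
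\end{prop}

\begin{proof}
Put $f:=f_{j+1}\in I_j$, and apply Proposition~\ref{nilpotence} to the translates of $\cM$. For each $g\in G(\kappa)$, there is a $d$ such that $(\Ad(g)f^d)m$ vanishes on $gV$. As $\kappa$ is uncountable, a single $d$ works for a Zariski dense set of $g$.

The translates $\Ad(g)f^d$ span a finite-dimensional space. So the sections $(\Ad(g)f^d)m$ all lie in one coherent $\cO$-submodule $\mathcal G\subset\cM$. For $g$ in a nonempty open set, $gV$ contains the finitely many associated points of $\mathcal G$. For such $g$, restriction to $gV$ is injective on $\Gamma(\mathcal G)$. Hence $(\Ad(g)f^d)m=0$ for a dense set of $g$, and therefore for all $g$.

The operators $\Ad(g)f^d$ generate an equivariant left ideal $\cJ_K$ with $f^d\in K$ and $\cJ_Km=0$. Both assertions now follow from Lemmas~\ref{submodules}(b) and \ref{dictionary}.
\end{proof}

\subsection{The Kernel of Global Sections}

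\begin{prop}\label{kernel}
Let $\lambda\geq\lambda_{r-1}$ be rational. A coherent $\D_\lambda$-module $\cM$ has $\Gamma(\cM)=0$ if and only if $\cM\in\Coh_{i(\lambda)}(\lambda)$.
\end{prop}

\begin{proof}
Let $\cM\in\Coh_{i(\lambda)}(\lambda)$ and $m\in\Gamma(\cM)$. We have $\lambda-\lambda_l<0$ for $0\leq l\leq i(\lambda)$. Applying Proposition~\ref{sections} to $\D_\lambda m$ for $l=i(\lambda),\dots,0$ in turn, we get $m=0$.

Conversely, let $\Gamma(\cM)=0$. By Corollary~\ref{exact}, we may divide by the largest submodule in $\Coh_{i(\lambda)}(\lambda)$, and so assume that there is no nonzero such submodule. Suppose $\cM\neq0$. Take the least $d\geq1$ for which $\cM(d)$ has a nonzero global section $m$.

The operators of Proposition~\ref{shapovalov} for the twist $\lambda+d$ satisfy $\nabla_\beta m\in\Gamma(\cM(d-1))=0$. Hence $b(\lambda+d)=0$. So $\lambda+d=\lambda_l$ for some $l$, and $l\leq i(\lambda)$. By the same proposition, $\cJ_{I_l}m=0$. Thus $(\D_{\lambda+d}\,m)(-d)$ is a nonzero submodule of $\cM$ with singular support in $Z_l$, a contradiction.
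\end{proof}

\subsection{Proof of the Equivalence}\label{equivalence}

\begin{proof}[Proof of Theorem~\ref{main}]
(b) The first assertion is Proposition~\ref{kernel}. By Corollary~\ref{exact} and Proposition~\ref{sections}, $\Gamma$ is an exact functor from $\Coh_j(\lambda)$ to finitely generated $A$-modules. Since $\Ss(\cH)=Z_j$, the functor $F=\D_\lambda\otimes_{B_\lambda}-$ takes values in $\Coh_j(\lambda)$, and it is left adjoint to $\Gamma$.

The unit $N\to\Gamma FN$ is an isomorphism for $N=A$. By right exactness, it is one for all finitely generated $N$. Consequently $\Gamma$ kills the kernel and cokernel of the counit $F\Gamma\cM\to\cM$, so these lie in $\Coh_{i(\lambda)}(\lambda)$. The counit is therefore invertible in the Serre quotient. Proposition~\ref{global} completes the proof.

(a) If $\lambda\in\lambda_j+\Z$, twist to $\lambda=\lambda_j$ and apply (b). Otherwise, let $\cM\in\Coh_j(\lambda)$, and choose $d$ such that $\cM(d)$ is generated by global sections. Proposition~\ref{sections} gives $\Ss(\cM(d))\subset Z_{j-1}$.

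(c) The functor $F$ is fully faithful because the unit is invertible. It is right exact and $F(A)=\cH$, so its essential image is $\mathscr H_{j,e}$.

Let $\cK\in\Coh_{i(\lambda)}(\lambda)$. Then $\Hom(FN,\cK)=\Hom(N,\Gamma\cK)=0$. In an extension $0\to\cK\to\mathcal E\to FN\to0$ we have $\Gamma\mathcal E\cong N$, and the adjoint map $FN\to\mathcal E$ is a splitting. So objects of $\mathscr H_{j,e}$ satisfy the stated conditions.

Conversely, suppose that $\cM$ satisfies them. The cokernel of $F\Gamma\cM\to\cM$ vanishes by the condition on $\Hom$. The kernel is then a direct summand of $F\Gamma\cM$, by the condition on $\Ext^1$. But $F\Gamma\cM$ has no nonzero quotient in $\Coh_{i(\lambda)}(\lambda)$. Hence $\cM\cong F\Gamma\cM$.
\end{proof}

\section{Kazhdan--Laumon Gluing of \texorpdfstring{$\D$}{D}-Modules on the Cones}\label{gluing}

Throughout this section $1\leq j<r$, $e=0$, and $\lambda=\lambda_j$. We write $C:=C_j$ and $C^o:=C_j^o$. Restriction to $C^o$ loses the $D_C$-modules supported on $C_{j-1}$. We recover them by using the action of $G$ on $D_C=A^{\op}$.

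\subsection{The Glued Category}
For $g\in G(\kappa)$ and a right $D_C$-module $N$, let $\Res_gN$ be the right $\D_{C^o}$-module obtained by twisting the action by $\Ad(g)$ and localizing to $C^o$. Thus $\Res_gN=0$ if and only if $\Ad(g)I_{j-1}$ acts locally nilpotently on $N$.

For a tuple $\Sigma=(g_1,\dots,g_k)$, put $\Res_\Sigma:=(\Res_{g_l})_l$. This is an exact functor from all right $D_C$-modules to $k$-tuples of quasi-coherent $\D_{C^o}$-modules. It has a right adjoint $\Ind_\Sigma$, the sum of the correspondingly twisted global sections functors.

\begin{definition}
Following \cite{BBP}, the \textbf{glued category} $\mathscr C_\Sigma$ consists of the coalgebras over the comonad $\Res_\Sigma\Ind_\Sigma$ whose $k$ components are coherent. We call $\Sigma$ \textbf{sufficient} if the functor $\rmod D_C\to\mathscr C_\Sigma$ induced by $\Res_\Sigma$ is an equivalence.
\end{definition}

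\begin{thm}\label{glue}
\begin{enumerate}
\item[(a)] If $g_1V\cup\dots\cup g_kV=X$, then $\Sigma$ is sufficient.
\item[(b)] If $k\leq j$, then $\Sigma$ is not sufficient.
\item[(c)] If $j=1$ and $w_0\in G(\kappa)$ exchanges $P$ and $P^{\op}$, then $(1,w_0)$ is sufficient.
\item[(d)] If $G=\mathrm{SL}_{p+q}$ and $X=\Gr(p,p+q)$ with $p\leq q$, then a sufficient $k$-tuple exists if and only if $k(p-j+1)>j(p+q-j)$.
\end{enumerate}
\end{thm}

Tuples as in (a) exist because $G(\kappa)$ is Zariski dense. For split $G$, one may take representatives of the Weyl group. Part (c) is the gluing theorem of \cite{Sl} for even quadrics, and it overlaps with \cite{Hs}.

\begin{lem}\label{beck}
The tuple $\Sigma$ is sufficient if and only if $\Res_\Sigma$ kills no nonzero finitely generated module. This condition is unchanged by extension of $\kappa$.
\end{lem}

\begin{proof}
The condition is clearly necessary. If it holds, then the exact functor $\Res_\Sigma$ is conservative on all modules. By the Barr--Beck theorem, it identifies all modules with all coalgebras. Suppose that $\Res_\Sigma N$ is coherent. By Noetherianity, it equals $\Res_\Sigma N'$ for a finitely generated $N'\subset N$, and then $N=N'$. So $\Sigma$ is sufficient. Finally, extension and restriction of scalars both preserve the property of being a nonzero module killed by $\Res_\Sigma$.
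\end{proof}

The next lemma matches the charts of $\mathscr C_\Sigma$ with the Bruhat charts of $X$.

\begin{lem}\label{charts}
Let $N\in\rmod D_C$. Then $\Res_gN=0$ if and only if $\Ad(g)I_{j-1}$ acts locally nilpotently on $F(N)(gV)$. In that case $\Ss(FN)\cap Z_j^o$ lies over $gX_\infty$.
\end{lem}

\begin{proof}
We may take $g=1$. The map $\tau$ turns $F(N)(V)$ into the right $D_{V^*}$-module $N\otimes_{D_C}(D_{V^*}/I_jD_{V^*})$. On $V^*\setminus C_{j-1}$, this is the direct image of $\Res_1N$ under the closed embedding of the smooth variety $C^o$. The first assertion thus follows from Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT}. For the second, note that generators of $F(N)(V)$ are killed by a power of the homogeneous ideal $I_{j-1}$.
\end{proof}

\subsection{Proof of the Gluing Theorem}
By Theorem~\ref{main}(b), if $N\neq0$ then $\Ss(FN)$ meets $Z_j^o$. We use this together with Lemma~\ref{beck}.

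\begin{proof}[Proof of Theorem~\ref{glue}]
(a) If $\Res_\Sigma N=0$, then $\Ss(FN)\cap Z_j^o$ lies over $\bigcap_lg_lX_\infty=\emptyset$. So $N=0$.

\medskip
(b) By repeating entries, we may assume $k=j$. The constant function $1$ in the $\D_{\lambda_1}|_V$-module $\cO_V$ is killed by $I_0$, and hence by $\cJ_{1,0}$. Let $u_l$ be its translate to $g_lV$. Then $u_l$ is killed by $\Ad(g_l)I_0$, and by $\Ad(g)I_1$ for every $g$. Since $j\lambda_1=\lambda_j$, the product $u:=u_1\otimes\dots\otimes u_j$ is a nonzero section of a $\D_{\lambda_j}$-module on $\bigcap_lg_lV$.

By the Leibniz rule, an element of $\Ad(g)S\cong\kappa[V^*]$ acts on $u$ through its pullback under the addition map $(V^*)^j\to V^*$. Rank is subadditive. So the pullback of $I_j$ vanishes on $C_1\times\dots\times C_1$, and the pullback of $I_{j-1}$ vanishes on this product with any one factor replaced by $C_0$.

Hence $\Ad(g)I_j$ kills $u$ for all $g$, and so $Ju=0$. Also, $\Ad(g_l)I_{j-1}$ kills $u$ for all $l$. Thus $Au$ is a nonzero module killed by $\Res_\Sigma$.

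\medskip
(c) If $\Res_\Sigma N=0$, then $\fu^{\op}$ and $\fu$ act locally nilpotently on $N$. Since $N$ generates $FN$, their Hamiltonians vanish on $\Ss(FN)$. These two subalgebras generate $\g$. So Gabber's theorem gives $\Ss(FN)\subset\mu^{-1}(0)=Z_0$, and $N=0$.

\medskip
(d) Here $\dim C=j(p+q-j)$. Each cell $g_lV$ consists of the $p$-planes complementary to a $q$-plane $\Lambda_l$. The orbit $\mathbb O_j$ consists of the square-zero endomorphisms $\xi$ of rank $j$, and has dimension $2\dim C$. The fiber $\mu^{-1}(\xi)$ is the set of $p$-planes $x$ with $\im\xi\subset x\subset\ker\xi$. It meets $g_lV$ unless $\xi$ lies in
\[
\Xi_l:=\{\xi:\im\xi\cap\Lambda_l\neq0\}\cup\{\xi:\ker\xi+\Lambda_l\neq\kappa^{p+q}\}.
\]
The two parts have codimensions $p-j+1$ and $q-j+1$ in $\mathbb O_j$.

Suppose that $k(p-j+1)>\dim C$, and take $\Sigma$ general. By Kleiman's transversality theorem \cite{Kl}, $\bigcap_l\Xi_l$ has dimension less than $\dim C$. Suppose that $\Res_\Sigma$ kills some $N\neq0$, and let $Y$ be a component of $\Ss(FN)$ meeting $Z_j^o$. By Lemmas~\ref{moment}(c) and \ref{charts}, we have $\mu(Y\cap Z_j^o)\subset\bigcap_l\Xi_l$. But this image has dimension $\dim Y-\delta_j\geq\dim X-\delta_j=\dim C$. This contradiction shows that $\Sigma$ is sufficient.

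Now suppose that $k(p-j+1)\leq\dim C$, and let $\Sigma$ be arbitrary. The $j$-planes meeting $\Lambda_l$ nontrivially form a Schubert variety in $\Gr(j,p+q)$, of special class $\sigma_{p-j+1}$. We have $\sigma_{p-j+1}^k\neq0$ by Pieri's rule: fill the $j\times(p+q-j)$ rectangle row by row, $p-j+1$ boxes at a time. So some $j$-plane $\Pi$ meets every $\Lambda_l$ nontrivially.

The smooth subvariety $X_\Pi:=\{x:x\supset\Pi\}$ misses every $g_lV$. Its conormal space at $x$ is $\Hom(\kappa^{p+q}/x,\Pi)$, in which the largest rank is $j$. Let $\cM$ be the $\D$-module direct image of $\cO_{X_\Pi}$, twisted by $\cO(\lambda_j)=\cO(-j)$. Then $\cM$ lies in $\Coh_j(\lambda_j)$ but not in $\Coh_{j-1}(\lambda_j)$. So $N:=\Gamma(\cM)$ is a nonzero $D_C$-module.

On each $g_lV$, the module $FN$ agrees with the kernel of $FN\to\cM$, which lies in $\Coh_{j-1}(\lambda_j)$. Proposition~\ref{nilpotence} and Lemma~\ref{charts} give $\Res_\Sigma N=0$. Hence $\Sigma$ is not sufficient.
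\end{proof}

Outside cases (c) and (d), we leave open the least length of a sufficient tuple.

\section{Appendix: Some Examples}

\subsection{Quadrics}
Let $Q$ be any nondegenerate quadratic form in $n\geq3$ variables. Take $G$ to be the spin group of the sum of $Q$ and a hyperbolic plane. Then $C=C_1$ is the isotropic cone and $\lambda_1=1-n/2$. Transposition with respect to the residue form on $C^o$ exchanges left and right $D_C$-modules, so our convention on sides is immaterial here.

By Theorem~\ref{main} for $j=0$, the category $\Coh_0(\lambda)$ consists of sums of copies of $\cO(\lambda)$ if $\lambda\in\Z$, and is zero otherwise. For odd $n$ we obtain
\[
\rmod D_C\simeq\mathscr H_{1,0}=\Coh_1(1-n/2).
\]
For even $n$, put $\mathcal L:=\cO(1-n/2)$. The harmonic category of \cite{Sl} is then
\[
\mathscr H=\{\cM:\Ss(\cM)\subset G\times^PC,\ \Hom(\cM,\mathcal L)=\Ext^1(\cM,\mathcal L)=0\}.
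\]
Moreover, the sums of copies of $\mathcal L$ are the only coherent modules without global sections.

\subsection{Powers of the Laplacian}
For the same $X$, we have $C_{1,e}=\{Q^{e+1}=0\}$ and $\cH_{1,e}(V)=D_V/D_V\Delta^{e+1}$. If $n$ is odd or $e+1<n/2$, Theorem~\ref{main} shows that $D_{C_{1,e}}$ is Morita equivalent to $D_C$. Otherwise $\rmod D_{C_{1,e}}$ is equivalent to the whole category $\Coh_1(0)$. The finite-dimensional simple module that Levasseur and Stafford \cite{LS17} found in exactly this range corresponds to $\cO_X$.

\subsection{Lagrangian Grassmannians}
For $X=\mathrm{LG}(n,2n)$ with $n\geq2$, we have $C_1=\mathbb A^n/\{\pm1\}$, and $D_{C_1}$ is the even part of the Weyl algebra. Its finitely generated modules correspond to all the coherent $\D_{-1/2}$-modules whose singular support consists of covectors of rank at most one. Theorem~\ref{main}(a) also gives a parity constraint. For a nonzero coherent untwisted $\D_X$-module, the largest rank of a covector in the singular support is either even or equal to $n$.

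\end{document}
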